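# Measurable conjugacies over partially hyperbolic systems: beyond quasiconformality and fiber bunching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalinin and Sadovskaya proved that a measurable conjugacy between linear cocycles $A$ and $B$ over an accessible partially hyperbolic diffeomorphism is continuous and intertwines holonomies, provided $A$ has standard holonomies and $B$ is uniformly quasiconformal. We replace quasiconformality by the optimal condition that $B$ has one Lyapunov exponent with respect to volume. For arbitrary spectrum, we characterize the pairs of cocycles with holonomies for which all measurable conjugacies are continuous. We then remove the hypothesis on $A$ for exponentially mixing systems with equidistributing stable and unstable plaques. These include time-one maps of geodesic flows in negative curvature.

## 1. Introduction

### Setting

Throughout, $f$ is a $C^2$ accessible, center bunched, partially hyperbolic diffeomorphism of a compact connected manifold $M$, preserving a probability volume $m$ with positive continuous density. Anosov diffeomorphisms are included. Fix continuous functions $\nu,\hat\nu$ and a constant $\theta<1$ with
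$$\|Df|E^s\|<\nu\le\theta,\qquad \|(Df|E^u)^{-1}\|<\hat\nu\le\theta .$$
We write $W^s_1(x),W^u_1(x)$ for unit balls in the leaves, and $m^s,m^u$ for leaf volumes. The metric is scaled so that these plaques are small.

A *cocycle* $A$ is a continuous automorphism, covering $f$, of a finite-dimensional vector bundle over $M$. Its iterates are $A^n_x$. Lyapunov exponents and "a.e." refer to $m$ unless stated otherwise. Put
$$q(g)=\log(\|g\|\,\|g^{-1}\|).$$
The cocycle is *uniformly quasiconformal* if $q(A^n_x)$ is bounded.

A *stable holonomy* is a family of linear isomorphisms $H_{x,y}$ from the fiber at $x$ to the fiber at $y\in W^s(x)$, continuous on $\{y\in W^s_1(x)\}$, with
$$H_{y,z}H_{x,y}=H_{x,z},\qquad A_yH_{x,y}=H_{fx,fy}A_x. \tag{1}$$
Unstable holonomies are defined likewise. A cocycle *with holonomies* is equipped with both.

Following [KS23], a continuous $A:M\to GL(d,\mathbb R)$ is *$\beta$-fiber bunched* if it is uniformly $\beta$-Hölder along stable and unstable plaques and, for some $K,c>0$,
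$$q(A^n_x)+\beta\sum_{j=0}^{n-1}\log\sigma(f^jx)\le K-cn\qquad(x\in M,\ n\ge1,\ \sigma\in\{\nu,\hat\nu\}). \tag{2}$$
Such a cocycle has *standard holonomies* $H_{x,y}=\lim_{n\to\pm\infty}(A^n_y)^{-1}A^n_x$, and $\|H_{x,y}-\mathrm{Id}\|\le K\operatorname{dist}(x,y)^\beta$ on plaques [KS23, §2].

A *measurable conjugacy* between $A$ and $B$ is a measurable family of isomorphisms $C(x)$ with $A_x=C(fx)B_xC(x)^{-1}$ a.e. We call a measurable object *continuous* if it agrees a.e. with a continuous one. A continuous conjugacy *intertwines holonomies* if $H^A_{x,y}C(x)=C(y)H^B_{x,y}$ along both foliations.

### Previous results

* Wilkinson [W] proved continuity of measurable conjugacies for scalar Hölder cocycles.
* Kalinin and Sadovskaya [KS16, Theorem 4.2] proved continuity and intertwining when $A$ has standard holonomies and $B$ is Hölder and uniformly quasiconformal.
* The strongest results I know in this setting are in [KS23]. Theorem 1.6 there takes $A$ fiber bunched, and $B$ preserving a flag whose quotient cocycles are uniformly bounded after one common scalar rescaling. This forces $B$ to have one exponent for *every* ergodic measure. Theorem 1.5 there treats a constant cocycle and its small Hölder perturbations.
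* Over hyperbolic systems, Butler [Bu] removed the bunching hypothesis on $A$ when $B$ is uniformly quasiconformal. DeWitt [DW, Theorem 2] removed it when $B$ takes values in a "Zimmer block", such as a unipotent group. They work over subshifts with measures having product structure, and use periodic orbits.
* Pollicott and Walkden [PW] gave discontinuous conjugacies between fiber bunched cocycles with two exponents.

### New results

**Theorem A.**

1. *Let $A,B$ be cocycles with holonomies. If $B$ has one Lyapunov exponent with respect to $m$, then every measurable conjugacy between them is continuous and intertwines the holonomies.*
2. *Conversely, let $B$ be fiber bunched with more than one exponent. Then there is a fiber bunched $A$ for which the conclusion of part 1, with the standard holonomies, fails.*

Thus Theorem A determines exactly which fiber bunched $B$ satisfy the conclusion of [KS16, Theorem 4.2]. Part 1 contains [KS23, Theorem 1.6] and allows exponential distortion along some orbits. An example is $B=\operatorname{diag}(e^\varphi,e^{-\varphi})$, where $\varphi$ is Hölder, $\int\varphi\,dm=0$, and $\varphi$ has nonzero mean for another invariant measure.

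**Theorem B.** *Let $A,B$ be measurably conjugate cocycles with holonomies. All measurable conjugacies between them are continuous if and only if the Oseledets splittings of $A$ and $B$ are both continuous.*

This recovers the continuity statement of [KS23, Theorem 1.5]. Indeed, a small Hölder perturbation of a constant cocycle has holonomies and a continuous splitting close to that of the constant [KS16, Proposition 3.6 and its proof]. If the two cocycles have the same exponents, this is its Oseledets splitting.

The next theorem assumes no bunching or holonomies for either cocycle. It uses two properties of $f$.

**(EM)** *Exponential mixing.* For each $\beta\in(0,1]$ there are $K_0,\kappa>0$ such that, with $\|\cdot\|_\beta$ the Hölder norm,
$$\Big|\int g\cdot (h\circ f^n)\,dm-\int g\,dm\int h\,dm\Big|\le K_0e^{-\kappa|n|}\|g\|_\beta\|h\|_\beta .$$

**(U)** *Equidistribution of plaques.* For every continuous $g$ and $\varepsilon>0$,
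$$\sup_x\ m^u\Big\{y\in W^u_1(x):\Big|\frac1n\sum_{j=0}^{n-1}g(f^jy)-\int g\,dm\Big|>\varepsilon\Big\}\longrightarrow0,$$
and likewise for stable plaques and $f^{-1}$.

**Theorem C.** *Assume (EM) and (U), and let $A:M\to GL(d,\mathbb R)$ be any Hölder cocycle.*

1. *Every measurable $A$-invariant conformal structure is continuous.*
2. *Suppose $A$ is measurably conjugate to a uniformly quasiconformal Hölder cocycle $B$. Then $A$ is fiber bunched, and every measurable conjugacy between them is continuous and intertwines the standard holonomies.*

*In particular, every measurable solution of $A_x=C(fx)C(x)^{-1}$ is continuous.*

Part 1 was known for fiber bunched $A$ [KS13, Theorem 3.1], and for hyperbolic $f$ [Bu]. Besides Anosov diffeomorphisms, the hypotheses hold for:

* time-one maps of smooth contact Anosov flows, including all geodesic flows of closed negatively curved manifolds (see [KK] for accessibility and [Li] for (EM));
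* translations by $\exp X$ on compact $G/\Gamma$, where $G$ is connected, simple and has finite center, $\Gamma$ is a lattice, and $\operatorname{ad}X\ne0$ is diagonalizable over $\mathbb R$ (see [KM] for (EM)).

In these examples (U) follows from Margulis's thickening argument. The center-stable foliation has local holonomies with bounded Jacobians, and $Df^n$, $n\ge0$, is bounded along it. If (U) failed, thickening the exceptional sets by small center-stable discs would give sets of volume bounded below on which Birkhoff averages deviate by $\varepsilon/2$. This contradicts the ergodic theorem.

For Anosov diffeomorphisms, both improvements can be made at once.

**Theorem D.** *Let $f$ be Anosov, let $B$ be $\beta$-fiber bunched with one exponent with respect to $m$, and let $A:M\to GL(d,\mathbb R)$ be any $\beta$-Hölder cocycle. Then every measurable conjugacy between them is continuous.*

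For volume, this extends [DW, Theorem 2]. I do not know whether Theorems C and D hold without their additional hypotheses on $f$.

## 2. Standard tools

The letter $K$ denotes constants that may change from line to line.

**(F1)** The measure $m$ is ergodic [BW]. In foliation boxes, its conditional measures on stable and unstable plaques have densities bounded above and below. Hence the measure $dm^s(y)\,dm(x)$ on $\{y\in W^s_1(x)\}$ is comparable to its image under $(x,y)\mapsto(y,x)$. If $W^s_1(x)\subset Z'$ for all $x\in Z$, integrating $1_{Z\cap\Theta}(x)$ therefore gives
$$m(Z\cap\Theta)\le K\,m(Z')\,\sup_y m^s(\Theta\cap W^s_1(y)) \tag{3}$$
for all Borel sets $\Theta$. The same holds for $W^u$.

**(F2)** [ASV, Theorem D] Let $\phi$ be a measurable section of a vector bundle with holonomies. Suppose $H_{x,y}\phi(x)=\phi(y)$ whenever $x,y$ lie in a certain conull set and in the same stable or unstable leaf. Then $\phi$ agrees a.e. with a continuous section that is everywhere invariant under both holonomies.

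**(F3)** There is a measurable partition $\xi$ such that, for a.e. $x$, the atom $\xi(x)\subset W^s_1(x)$ contains a leaf neighborhood of $x$, and $f\xi(x)\subset\xi(fx)$. This is the Ledrappier–Strelcyn construction [LS]. The conditional measures of $m$ are equivalent to leaf volume on the atoms.

**(F4)** Let $j\in L^1(m)$ with $\int j\,dm\ge0$, and let $m(G)>0$. For a.e. $x\in G$ there are infinitely many $n\ge 1$ with $f^{-n}x\in G$ and $\sum_{i=1}^nj(f^{-i}x)\ge-1$. For zero mean this is Atkinson's theorem [At]. For positive mean it follows from the ergodic theorem.

**(F5)** [Sc] If $a_n$ is a subadditive sequence of continuous functions over $f$, then $\lim\frac1n\max a_n$ is the supremum of $\lim\frac1n\int a_n\,d\mu$ over ergodic $\mu$.

**(F6)** *Oseledets–Pesin reduction* [KH, Supplement]. Let $\mu$ be ergodic, let $\lambda_i$ be the exponents of $A$ for $\mu$, and let $\varepsilon>0$. For $\mu$-a.e. $x$ there are matrices $G_t$, $t\ge0$, with $\log\|G_t^{\pm1}\|=o(t)$, such that $G_{t+1}A_{f^tx}G_t^{-1}$ is block diagonal. The singular values of its $i$-th block lie in $[e^{\lambda_i-\varepsilon},e^{\lambda_i+\varepsilon}]$.

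## 3. Invariant sections: Theorems A(1) and B

We view a conjugacy as an invariant section of an auxiliary cocycle. The next lemma is a form of the invariance principle of Ledrappier [Le] and Avila–Santamaria–Viana [ASV]; compare the results on invariant subbundles in [KS13, KS23]. We give a direct proof, in the spirit of the martingale arguments of Guivarc'h and Raugi.

A *measurable stable holonomy* is a measurable family satisfying (1), defined on an invariant conull union of stable leaves and continuous on each of these leaves.

**Lemma 1.** *Let $L$ be a cocycle on a bundle $V$, with a measurable stable holonomy $H$ and no negative Lyapunov exponent. Let $\phi$ be a measurable section with $\phi(fx)=L_x\phi(x)$ a.e. Then $H_{x,y}\phi(x)=\phi(y)$ for all $x,y$ in a conull set with $y\in W^s(x)$.*

*Proof.* For $n\in\mathbb Z$, let $m^n_x$ be the conditional measure on $\xi_n(x)=f^n\xi(f^{-n}x)$. Let $\omega^n_x$ be the law, under $m^n_x$, of
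$$y\longmapsto H_{y,x}\phi(y)-\phi(x)\in V_x .$$
By invariance of $m$ and (1),
$$\omega^n_x=(L^n_{f^{-n}x})_*\,\omega^0_{f^{-n}x}. \tag{4}$$

As $n\to+\infty$, the partitions $\xi_n$ increase to the partition into points. Embed $V$ in a trivial bundle, and apply martingale convergence to $g\circ\phi$ for a countable dense family of compactly supported continuous $g$. This shows that, for a.e. $x$, the law of $\phi$ under $m_x^n$ tends to the point mass at $\phi(x)$. Since $H_{y,x}\to\mathrm{Id}$ as $y\to x$ in the leaf,
$$\omega^n_x\to\delta_0\quad\text{weakly, for a.e. }x. \tag{5}$$

Let $Z(x)$ be the linear span of the support of $\omega^0_x$. Since $m^1_x\ll m^0_x$, equation (4) gives $L_{f^{-1}x}Z(f^{-1}x)\subset Z(x)$. By ergodicity, $Z$ is an invariant measurable subbundle of constant dimension $r$.

Suppose $r>0$. There are $\varepsilon>0$ and a set $G$ of positive measure such that
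$$(\omega^0_x)^{\otimes r}\{\|v_1\wedge\dots\wedge v_r\|>\varepsilon\}>\varepsilon\qquad(x\in G).$$
The bounded function $j=\log|\det(L|Z)|$ has nonnegative mean, since $L$ has no negative exponent. By (F4) and (4), for a.e. $x\in G$ and infinitely many $n$,
$$(\omega^n_x)^{\otimes r}\{\|v_1\wedge\dots\wedge v_r\|>\varepsilon/e\}>\varepsilon .$$
This contradicts (5).

So $r=0$, and $\omega^n_x=\delta_0$ for all $n\in\mathbb Z$ by (4). By recurrence, the atoms $\xi_{-n}(x)$ exhaust $W^s(x)$ for a.e. $x$. Hence a.e. $x$ has the property that $H_{y,x}\phi(y)=\phi(x)$ for $m^s$-a.e. $y\in W^s(x)$. Two points with this property in the same leaf can be compared through a common $y$. ∎

**Proof of Theorem A(1).** A measurable conjugacy $C$ preserves Lyapunov exponents and Oseledets spaces, by recurrence to a set where $C^{\pm1}$ are bounded. So $A$ and $B$ have the same single exponent. On the bundle of linear maps between their fibers, put
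$$L_xX=A_xXB_x^{-1}.$$
All exponents of $L$ vanish. It has holonomies $X\mapsto H^A_{x,y}X(H^B_{x,y})^{-1}$, and $C$ is an invariant section.

Apply Lemma 1 to $f$ and to $f^{-1}$, and then apply (F2). We obtain a continuous version of $C$ that intertwines the holonomies. It is invertible at some point, hence everywhere by accessibility. The conjugacy equation holds everywhere by continuity. ∎

**Proof of Theorem B.** Suppose all measurable conjugacies are continuous, and let $C$ be one of them. Let $P^i$ be the projections associated with the Oseledets splitting of $B$. Each $C(\mathrm{Id}+P^i)$ is a measurable conjugacy, so each $P^i$ is continuous. The identities $P^iP^j=\delta_{ij}P^i$ and $\sum P^i=\mathrm{Id}$ extend to all of $M$, so the splitting of $B$ is continuous. Its image under $C$ is the splitting of $A$.

Conversely, let $E^1\oplus\dots\oplus E^k$ be the continuous Oseledets splitting of $A$, with exponents $\lambda_1>\dots>\lambda_k$. At a.e. point, $E^{\ge i}=E^i\oplus\dots\oplus E^k$ consists of the vectors with forward growth rate at most $\lambda_i$. Stable holonomies preserve forward growth rates, by (1) and their boundedness on plaques. So they preserve $E^{\ge i}$ for pairs of points in a conull set. By (F1) and continuity, they preserve it for all pairs.

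They therefore induce a stable holonomy on $E^{\ge i}/E^{\ge i+1}\cong E^i$. The opposite filtration gives an unstable holonomy on $E^i$. The same applies to $B$. A measurable conjugacy is a direct sum of conjugacies between these one-exponent blocks, and each summand is continuous by Theorem A(1). ∎

## 4. Proof of Theorem A(2)

We use triangular perturbations, as in [PW] and [KS16, §5]. Suppose that $B$ has at least two exponents and that the conclusion of part 1 holds for every fiber bunched $A$.

Let $P$ be the projection onto the top Oseledets space of $B$ along the others. Taking $A=B$ and $C=\mathrm{Id}+P$, we see that $P$ is continuous and holonomy invariant. In particular it is $\beta$-Hölder along plaques.

Let $V_x=\{X:X=P_xX(\mathrm{Id}-P_x)\}$. The product of any two elements of $V_x$ is zero. On $V$, the cocycle $L_xX=B_xXB_x^{-1}$ has only positive exponents, so
$$\sum_{k\ge0}\|(L^k_x)^{-1}\|<\infty\quad\text{a.e.} \tag{6}$$
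Let $\mathbf H$ be the unstable holonomy of $L$ induced by that of $B$. For a section $Y$ of $V$ and $y\in W^u_1(x)$, write
$$Y_k(x)=(L^k_x)^{-1}Y(f^kx),\qquad \Delta Y(x,y)=\mathbf H_{y,x}Y(y)-Y(x).$$
Then $\Delta Y_{-n}(x,y)=L^n_{f^{-n}x}\,\Delta Y(f^{-n}x,f^{-n}y)$. By (2),
$$\|\Delta Y_{-n}(x,y)\|\le Ke^{-cn}\|Y\|_{\beta,u}, \tag{7}$$
where $\|\cdot\|_{\beta,u}$ is the supremum norm plus the Hölder constant along unstable plaques.

Take a smooth matrix function $\Psi$ and put $\psi=P\Psi(\mathrm{Id}-P)$. If $\Psi$ is small, $A=B(\mathrm{Id}+\psi)$ is fiber bunched, since (2) is a $C^0$-open condition. The series $X=-\sum_{k\ge0}\psi_k$ converges a.e., and $X_1-X=\psi$. Hence $\mathrm{Id}+X$ is a measurable conjugacy between $A$ and $B$.

By assumption it is continuous and intertwines the standard holonomies. So the continuous version of $X$ has $\|X\|_{\beta,u}<\infty$. Since $X_{-n}=-\sum_{k\ge-n}\psi_k$, estimate (7) gives
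$$\sum_{k\in\mathbb Z}\Delta\psi_k(x,y)=0 \tag{8}$$
for $x,y$ in a conull set with $y\in W^u_1(x)$.

The left side is linear in $\Psi$. It is $C^1$-continuous in $\Psi$ when $x$ and $y$ satisfy (6). Using a countable dense family, we obtain one conull set $\Omega$ on which (6) holds and (8) holds for all smooth $\Psi$. We may assume that $\Omega$ contains no periodic points.

Choose $x\in\Omega$ such that $m^u$-a.e. point of $W^u_1(x)$ lies in $\Omega$. By Borel–Cantelli, $m^u$-a.e. $y$ in this plaque satisfies $\operatorname{dist}(y,f^{-n}x)\ge n^{-2}$ for all large $n$. Fix such a $y\in\Omega$ outside the orbit of $x$. Since $\operatorname{dist}(f^{-n}x,f^{-n}y)\le\theta^n$, there is $a>0$ with
$$\operatorname{dist}(y,f^{-n}x),\ \operatorname{dist}(y,f^{-n}y)\ge an^{-2}\qquad(n\ge1).$$

Fix $0\ne v\in V_y$. Let $\Psi$ be $v$ times a bump function with values in $[0,1]$, equal to $1$ at $y$, supported in the $r$-ball about $y$, and of $C^1$ norm $O(1/r)$. Let $r\to0$ in (8).

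* The sum over $k\ge1$ tends to zero, by (6) and dominated convergence.
* The term $k=-n<0$ vanishes unless $n\ge\sqrt{a/r}$. By (7), these terms sum to $O(r^{-1}e^{-c\sqrt{a/r}})$, which tends to zero.
* The term $k=0$ equals $\mathbf H_{y,x}v\ne0$ for small $r$.

This contradicts (8). ∎

## 5. Proof of Theorem C

Multiplying by a scalar function, we may assume $|\det A|=1$. A measurable invariant conformal structure is then a measurable field $S$ of positive definite matrices of determinant one such that
$$S(fx)^{-1}A_xS(x)\ \text{ is orthogonal for a.e. }x. \tag{9}$$

**Proposition 2.** *Assume (EM) and (U). If a $\beta$-Hölder cocycle $A$ satisfies (9), then $\frac1n\max_xq(A^n_x)\to0$.*

The idea is as follows. An orbit segment of length $n$ with large distortion creates a mismatch between the conformal structures determined by its past and by its future. We show that, on a set of controlled measure, this mismatch persists for an exponentially long time. An orbit can visit that set only in very widely separated clusters, and this forces its measure to be smaller than our lower bound.

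### 5.1. Shadowing

Define a metric on $M$ by
$$D_n(x,y)=\max_{0\le t\le n}\frac{\operatorname{dist}(f^tx,f^ty)}{\theta^t+\theta^{n-t}} .$$
The next lemma is a variant of Kalinin's cone argument [Ka].

**Lemma 3.** *Let $A$ be any Hölder cocycle, and let $\mu$ be an ergodic measure for which its extreme exponents are $\lambda_\pm$. For $\mu$-a.e. $x_0$,*
$$\liminf_{n\to\infty}\frac1n\inf\{q(A^n_x):D_n(x_0,x)\le n^3\}\ge\lambda_+-\lambda_- .$$

*Proof.* It suffices to prove the lower bound $\lambda_+$ with $\log\|A^n_x\|$ in place of $q(A^n_x)$, and then to apply it also to the inverse transpose of $A$.

For small $\varepsilon$, (F6) gives $G_{t+1}A_{f^tx_0}G_t^{-1}=U_t\oplus U'_t$ with
$$|U_tv|\ge e^{\lambda_+-\varepsilon}|v|,\qquad \|U'_t\|\le e^{\lambda_+-3\varepsilon}.$$
The second block may be absent. For $\varepsilon n\le t\le(1-\varepsilon)n$ we have $\operatorname{dist}(f^tx,f^tx_0)\le2n^3\theta^{\varepsilon n}$. So replacing $A_{f^tx_0}$ by $A_{f^tx}$ changes these matrices by $o(1)$, uniformly in $t$ and $x$.

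For large $n$, the perturbed matrices preserve the cone $\{(v,v'):|v'|\le|v|\}$ and multiply $|v|$ by at least $e^{\lambda_+-2\varepsilon}$ on it. The remaining iterates and the coordinate changes cost a factor $e^{O(\varepsilon n)}$. Thus $\log\|A^n_x\|\ge\lambda_+n-O(\varepsilon n)$. Let $\varepsilon\to0$ along a sequence. ∎

### 5.2. Creating a mismatch

Suppose Proposition 2 fails. For integers $i,j$ put
$$p_x(i,j)=q(A^{j-i}_{f^ix}).$$
This is a pseudometric on $\mathbb Z$, and $p_{f^kx}(i,j)=p_x(i+k,j+k)$. As in [Bu], we surround a bad orbit segment by a typical past and future. A volume-doubling argument takes the place of local product structure.

**Lemma 4.** *There are $\chi,K_1>0$ and, for all large $n$, probability densities $\rho_n$ with $\|\rho_n\|_\beta\le e^{K_1n}$, such that for every fixed integer $Q\ge2$,*
$$\int_{\{x:\ p_x(-Qn,Qn)\ge\chi n\}}\rho_n\,dm\longrightarrow1 .$$

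*Proof.* By (9), $q(A^\ell_x)\le q(S(x))+q(S(f^\ell x))$ a.e. So the uniformly bounded functions $q(A^\ell_x)/\ell$ tend to zero in measure, and hence in $L^1$. Subadditivity gives
$$q(A^N_y)\le\frac1\ell\sum_{j=0}^{N-1}q(A^\ell_{f^jy})+O(\ell).$$
Taking $\ell$ large and applying (U), we get for every $\varepsilon>0$
$$\sup_x m^u\{y\in W^u_1(x):q(A^N_y)>\varepsilon N\}\to0\qquad(N\to\infty). \tag{10}$$
The same holds for $A^{-N}$ on stable plaques.

By (F5), some ergodic measure has $\lambda_+>\lambda_-$. By Lemma 3 there are $x_0$ and $\chi>0$ such that, for large $n$, $p_x(0,n)\ge2\chi n$ whenever $D_n(x_0,x)\le n^3$.

Let $O_r$ be the closed $D_n$-ball of radius $r$ about $x_0$. Since $D_n\le e^{Kn}\operatorname{dist}$, we have $m(O_1)\ge e^{-Kn}$. Therefore, for large $n$, some $1\le r\le n^2$ satisfies
$$m(O_{r+2})\le2m(O_r).$$
Let $\rho_n$ be the normalization of $\min\{1,\max\{0,r+1-D_n(x_0,\cdot)\}\}$. It satisfies the required norm bound, and $\rho_n\le1_{O_{r+1}}/m(O_r)$.

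For $x\in O_{r+1}$, the definition of $D_n$ gives
$$W^s_1(x)\subset O_{r+2},\qquad W^u_1(f^nx)\subset f^nO_{r+2}.$$
Apply (3) to $O_{r+1}\subset O_{r+2}$, and its unstable version to the images of these sets under $f^n$. Together with (10) and the doubling inequality, this shows that
$$p_x(-Qn,0)\le\chi n/2\quad\text{and}\quad p_x(n,Qn)\le\chi n/2$$
with $\rho_nm$-probability tending to one. The triangle inequality finishes the proof. ∎

### 5.3. Tests for small distortion

Let $0<\delta<1/100$, to be fixed below. Approximate $S$ in measure by a smooth field $S_0$ of positive definite matrices of determinant one, so that $h=q(S_0^{-1}S)$ satisfies
$$\int\min(1,h)\,dm\le\delta^3/4 .$$
Let $\tilde p$ be the pseudometric associated with the cocycle $S_0(fx)^{-1}A_xS_0(x)$. Then $|\tilde p-p|\le2\max q(S_0)$. By (9), $\tilde p_x(0,j)\le h(x)+h(f^jx)$ a.e. Put
$$g_j(x)=\min\{1,\tilde p_x(0,j)\},\qquad w_\ell=\max\Big\{0,\ 1-\delta^{-2}\Big(g_\ell+\frac1\ell\sum_{j=1}^\ell g_j\Big)\Big\}.$$
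Since $\int g_j\,dm\le\delta^3/2$, the functions $w_\ell:M\to[0,1]$ have the following properties.

* **(a)** $\int(1-w_\ell)\,dm\le\delta$.
* **(b)** If $w_\ell(f^ix)>0$, then $\tilde p_x(i,i+\ell)\le\delta$, and $\tilde p_x(i,t)\le\delta$ for all but at most $\delta\ell$ integers $t\in(i,i+\ell]$.
* **(c)** $\|w_\ell\|_\beta\le K_\delta e^{K_2\ell}$, where $K_2$ depends only on $f$ and $A$, and $K_\delta$ depends also on $\delta$ and $S_0$.

For (c), note that $x\mapsto(A^j_x)^{\pm1}$ has Hölder norm at most $e^{Kj}$ and $f^j$ has Lipschitz constant at most $e^{Kj}$. Also, all matrices involved have norm at least one, and the logarithm is Lipschitz on $[1,\infty)$.

### 5.4. Passing all the tests

Given $0<\eta\le1/10$ and $Q\ge2$, define
$$N_0=Qn,\qquad \ell_k=\lceil\eta N_k\rceil,\qquad N_{k+1}=N_k+\ell_k,$$
$$\tau_k=(w_{\ell_k}\circ f^{N_k})\,(w_{\ell_k}\circ f^{-N_{k+1}}),$$
$$\tau_*(x)=\min\{1,\max\{0,\ p_x(-N_0,N_0)-\chi n+1\}\}.$$
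Set $R_k=\rho_n$ for $k<0$, and $R_k=\rho_n\tau_*\prod_{0\le i<k}\tau_i$ for $k\ge0$. Let $s_k=\int R_k\,dm$.

The Hölder constant of a product of $[0,1]$-valued functions is at most the sum of their Hölder constants. So there is $K_3$, depending only on $f$ and $A$, such that
$$\|R_k\|_\beta\le e^{K_1n+K_3N_k}\qquad(k\ge0)$$
once $n$ is large enough to absorb $K_\delta$.

We now fix the parameters, in this order.

1. Choose $\eta$, $Q$ and an integer $b\ge1$ with
$$K_2\eta\le\kappa/8,\qquad K_1\le\kappa Q/4,\qquad K_3(1+\eta)^{-b}\le\kappa/4 .$$
2. Choose $T$ with $T\log(1+\eta/2)>K_1$.
3. Choose $\delta<1/100$ with
$$(1-5\delta)^b\ge\tfrac12,\qquad(1-5\delta)(1+\eta)\ge1+\eta/2,\qquad10T\delta\le\chi .$$
4. Fix $S_0$, and then take $n$ large.

We claim that
$$s_{k+1}\ge(1-5\delta)s_k\qquad\text{for all }k\in\mathbb Z. \tag{11}$$
The induction is modeled on the proof of the Lovász local lemma. For $k<0$ the claim holds because $s_k=1$ and, by Lemma 4, $s_0\ge1-\delta$.

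Let $k\ge0$. Our choices give $\|R_{k-b}\|_\beta\le e^{\kappa N_k/2}$ and $\|1-w_{\ell_k}\|_\beta\le e^{\kappa N_k/4}$. Using $R_k\le R_{k-b}$, then (EM) and (a), we get
$$
\begin{aligned}
s_k-s_{k+1}&\le\int R_{k-b}\big[(1-w_{\ell_k})\circ f^{N_k}+(1-w_{\ell_k})\circ f^{-N_{k+1}}\big]\,dm\\
&\le2\delta s_{k-b}+2K_0e^{-\kappa N_k/4}.
\end{aligned}
$$
By the induction hypothesis, $s_{k-b}\le2s_k$ and $s_k\ge(1-5\delta)^{k+1}$. Since $N_k\ge Qn(1+\eta k)$, for large $n$ we have $2K_0e^{-\kappa N_k/4}\le\delta(1-5\delta)^{k+1}$ simultaneously for all $k\ge0$. Thus $s_k-s_{k+1}\le5\delta s_k$, which proves (11).

Put $J=\lceil Tn\rceil$ and $Y=\{R_J>0\}$. Since $R_J\le e^{K_1n}$,
$$m(Y)\ge(1-5\delta)^{J+1}e^{-K_1n}. \tag{12}$$

### 5.5. Returns to $Y$

Let $x\in Y$ and put $\Lambda=(J+1)\delta$. Since $\tau_*(x)>0$ and $10T\delta\le\chi$, for large $n$ we have
$$\tilde p_x(-N_0,N_0)\ge\chi n/2>4\Lambda. \tag{13}$$
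Call $t>0$ *good for $x$* if $\tilde p_x(N_0,t)\le\Lambda$. Call $t<0$ *good for $x$* if $\tilde p_x(-N_0,t)\le\Lambda$.

By (b) and the triangle inequality, all but a fraction $\delta$ of each block $(N_k,N_{k+1}]$ and $(-N_{k+1},-N_k]$, $0\le k<J$, is good. Also $N_{k+1}\le2N_k$. Hence, for $N_0\le u\le N_J$, each of the intervals $(0,u]$ and $(-u,0)$ contains at most $N_0+2\delta u$ integers that are not good.

Suppose that $x\in Y$ and $f^jx\in Y$, with $10N_0\le j\le N_J/2$. Since $2N_0+6\delta j<j-1$, there are $t\in(0,j)$ and $t'\in(j,2j]$ such that $t,t'$ are good for $x$, while $t-j,t'-j$ are good for $f^jx$. Then
$$\tilde p_x(j-N_0,j+N_0)\le\tilde p_x(j-N_0,t)+\tilde p_x(t,N_0)+\tilde p_x(N_0,t')+\tilde p_x(t',j+N_0)\le4\Lambda .$$
This contradicts (13) at $f^jx$.

So every orbit segment of length $\lfloor N_J/2\rfloor$ visits $Y$ at most $10N_0$ times. Integrating,
$$m(Y)\le\frac{10N_0}{\lfloor N_J/2\rfloor}\le30(1+\eta)^{-J}.$$
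Together with (12), this gives $(1+\eta/2)^{Tn}\le60e^{K_1n}$. By the choice of $T$, this is false for large $n$. Proposition 2 is proved. ∎

### 5.6. Conclusion

Under (9), Proposition 2 shows that $A$ is fiber bunched and that all its exponents are zero. The field $S^2$ is an invariant section of the cocycle $X\mapsto A_xXA_x^{\mathsf T}$ on symmetric matrices. This cocycle has zero exponents and holonomies $X\mapsto HXH^{\mathsf T}$. By Lemma 1 and (F2), $S^2$ has a continuous holonomy-invariant version. By accessibility it is positive definite everywhere. This proves part 1.

For part 2, $B$ has a measurable invariant conformal structure. Indeed, following Sullivan and Tukia, take the circumcenter, in $SL(d,\mathbb R)/SO(d)$, of the bounded set of pullbacks of the Euclidean structure by $B^n_x$, $n\in\mathbb Z$. A measurable conjugacy carries this structure to one for $A$. So $A$ is fiber bunched by Proposition 2, and Theorem A(1) applies. ∎

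## 6. Proof of Theorem D

Let $C$ be a measurable conjugacy. By Theorem A(1), it suffices to prove that $A$ is $\beta$-fiber bunched.

**Step 1: bounds on typical leaves.** The cocycle $A$ has one exponent. We recall the construction of its nonuniform holonomies [V]. Apply (F6) at an $m$-typical point $x$, with $e^{3\varepsilon}\theta^\beta<1$. For $y$ in a bounded part of $W^s(x)$, the matrices $G_{t+1}A_{f^ty}G_t^{-1}$ differ from those along the orbit of $x$ by uniformly summable amounts. Therefore
$$\|(A^n_z)^{-1}\|\,\|A^n_y\|\le Ke^{3\varepsilon n}$$
for $y,z$ in this part of the leaf, with $K$ depending on it. Consecutive terms of $(A^n_z)^{-1}A^n_y$ thus differ by $O(e^{3\varepsilon n}\theta^{\beta n})$. The limits form a measurable stable holonomy for $A$.

Apply Lemma 1 to the cocycle $X\mapsto A_xXB_x^{-1}$. It follows that, for a.e. $x$, the function $q(C)$ is $m^s$-essentially bounded on bounded subsets of $W^s(x)$. The same holds for $W^u$.

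**Step 2: comparison along arbitrary words.** Code $f$ by a fine Markov partition. Then $m$ corresponds to a Gibbs measure on a mixing subshift [Bo]. Fix a symbol $a$. By Step 1, there are $\Lambda<\infty$ and sets $\mathcal P$ of pasts and $\mathcal F$ of futures, of positive marginal measure, such that $q(C)\le\Lambda$ at a.e. point of $[a]$ whose past is in $\mathcal P$ or whose future is in $\mathcal F$.

Consider any admissible word on $[0,N]$ that begins and ends with $a$. By the Gibbs property, the points $z$ with this word, with past in $\mathcal P$, and with future after time $N$ in $\mathcal F$ form a set of positive measure. Almost every such $z$ satisfies
$$q(A^N_z)\le q(B^N_z)+2\Lambda .$$

**Step 3: fiber bunching.** Let $\mu$ be any ergodic measure and $x_0$ a $\mu$-typical point. Extend an itinerary of $x_0$ on $[0,n]$ by words of bounded length, so that it begins and ends with $a$. Step 2 gives points $z_n$ with
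$$D_n(x_0,z_n)\le K,\qquad q(A^n_{z_n})\le q(B^n_{z_n})+K .$$
For $\sigma\in\{\nu,\hat\nu\}$, the Birkhoff sums of $\log\sigma$ along $z_n$ and $x_0$ differ by $o(n)$. Lemma 3 and inequality (2) for $B$ now give
$$\lambda_+(A,\mu)-\lambda_-(A,\mu)+\beta\int\log\sigma\,d\mu\le-c .$$
This holds for every ergodic $\mu$. By (F5), $A$ satisfies (2) with $c/2$ in place of $c$. ∎

## 7. An example

In Theorems C(2) and D, one cannot allow $B$ to be an arbitrary constant cocycle. Likewise, the smallness assumption in [KS23, Theorem 1.5] cannot be dropped.

Let $f$ be a hyperbolic automorphism of $\mathbb T^2$, given near $0$ by $f(s,t)=(\lambda s,\lambda^{-1}t)$ with $\lambda>1$. Choose a smooth $u:\mathbb T^2\to\mathbb R^2$ that vanishes only at $0$ and equals $(s^2,t^4)$ near $0$. For instance, interpolate between $(s^2,t^4)$ and $(1,1)$. For $x\ne0$, let $F(x)\in SL(2,\mathbb R)$ have columns $u$ and $u^\perp/|u|^2$. On a punctured neighborhood of $0$,
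$$F(fx)^{-1}\begin{pmatrix}\lambda^2&0\\0&\lambda^{-4}\end{pmatrix}F(x)=\begin{pmatrix}1&\psi(x)\\0&\lambda^{-2}\end{pmatrix},$$
where $\psi$ is smooth and bounded by a power of $1/\operatorname{dist}(x,0)$. Extend $\psi$ to $\mathbb T^2\setminus\{0\}$ by a cutoff, and put
$$A_x=F(fx)\begin{pmatrix}1&\psi(x)\\0&\lambda^{-2}\end{pmatrix}F(x)^{-1}.$$
This equals $\operatorname{diag}(\lambda^2,\lambda^{-4})$ near $0$, so it extends to a smooth cocycle.

Since $\log^+|\psi|$ is integrable, $w=-\sum_{k\ge0}\lambda^{-2k}\psi\circ f^k$ converges a.e. It satisfies $\lambda^{-2}w\circ f-w=\psi$. Thus $F\begin{pmatrix}1&w\\0&1\end{pmatrix}$ is a measurable conjugacy between $A$ and $B=\operatorname{diag}(1,\lambda^{-2})$. No continuous conjugacy exists, because $A_0$ and $B$ have different eigenvalues.
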